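\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{structure}{Structure theorem}
\numberwithin{equation}{section}

\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\newcommand\Kinf{K_{\aleph_0}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\att}{att}

\title{Percolation on graphs without an infinite clique minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glazman, Harel and Zelesko proved that site percolation at $p\le 1/2$ on a locally finite planar graph has zero or infinitely many infinite clusters, as conjectured by Benjamini and Schramm. We show that planarity can be replaced by the absence of an infinite clique minor. The statement therefore holds, with the same threshold $1/2$, in every proper minor-closed class of countable graphs.

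The result covers dependent processes that are positively associated, dominated by their complement and uniformly deletion tolerant. The last assumption is unnecessary in the plane, and we show by an example that it cannot be dropped in general. For graphs without an infinite clique minor, we also obtain non-uniqueness throughout $(p_c,1-p_c)$ when there are countably many ends, and $p_c\ge1/2$ in the unimodular invariantly amenable case.
\end{abstract}

\maketitle

\section{Introduction}

How many infinite clusters can a percolation process have? For Bernoulli percolation on a transitive graph the answer is $0$, $1$ or $\infty$~\cite{NS81}, and amenability excludes the last option~\cite{BK89}. In the plane there is a further constraint, because an open path cannot cross a closed one. On symmetric lattices, this is what drives Harris's theorem~\cite{Har60} and Zhang's argument (see~\cite{Gri99}).

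Benjamini and Schramm~\cite[Conjecture~8]{BS96} predicted that the constraint is felt without any symmetry: if site percolation at $p=1/2$ on a planar graph has an infinite cluster, then it has infinitely many. Grimmett and Li~\cite{GL25} settled the quasi-transitive case. Glazman, Harel and Zelesko~\cite{GHZ25} then proved the conjecture for all locally finite planar graphs, all $p\le1/2$, and a wide class of dependent processes. Li~\cite{Li26} subsequently treated $p>1/2$ under a countability assumption on the ends, and showed that some such assumption is required.

All of these results concern planar graphs. Here we ask how much of planarity is needed, and answer the question for minor-closed classes. For Bernoulli percolation, excluding any one countable minor suffices (Theorems~\ref{thm:main} and~\ref{thm:upper}). For dependent processes the same is true under a finite energy condition, and false without it (Theorem~\ref{thm:example}).

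\subsection{Site percolation on graphs with an excluded minor}

Throughout, $G=(V,E)$ is infinite, connected and locally finite. It has a \emph{$\Kinf$ minor} if it contains infinitely many disjoint connected subgraphs, any two of which are joined by an edge.

A site percolation process is a random $\sigma\in\{0,1\}^V$. A vertex $v$ is \emph{open} if $\sigma_v=1$ and \emph{closed} otherwise, and $N_\infty$ is the number of infinite open clusters. We call $\sigma$
\begin{itemize}
\item \emph{admissible} if any two increasing events are non-negatively correlated (positive association) and $\sigma$ is stochastically dominated by $1-\sigma$;
\item \emph{uniformly deletion tolerant} if there is $\kappa>0$ such that, for every $v\in V$,
\[
\P(\sigma_v=0\mid \sigma_u,\ u\ne v)\ge\kappa\quad\text{a.s.};
\]
\item \emph{tail trivial} if every event that is insensitive to changes at finitely many vertices has probability $0$ or $1$.
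\end{itemize}
Bernoulli percolation at $p\le1/2$ has all three properties. So does the minus state of the ferromagnetic Ising model on a graph of bounded degree, with the plus spins declared open. The graph-theoretic terms in~(b) below are recalled in Section~\ref{sec:geometry}.

\begin{theorem}\label{thm:main}
Let $G$ have no $\Kinf$ minor and let $\sigma$ be admissible. Assume one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sigma$ is uniformly deletion tolerant;
\item $G$ has a tree-decomposition of finite adhesion in which each torso becomes planar after the deletion of finitely many vertices.
\end{enumerate}
Then $\P(1\le N_\infty<\infty)<1$. In particular, if $\sigma$ is tail trivial, then $N_\infty=0$ a.s.\ or $N_\infty=\infty$ a.s.
\end{theorem}

A planar graph satisfies~(b) with a single part, so Theorem~\ref{thm:main} contains \cite[Theorem~1]{GHZ25}. Case~(a) extends the Benjamini--Schramm conjecture to every graph that excludes a finite minor, with a threshold that does not depend on the minor.

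The threshold $1/2$ cannot be raised, as the triangular lattice shows. The class of graphs is also optimal. Indeed, a minor-closed class of countable graphs that contains $\Kinf$ contains every countable graph. In particular it contains $\Z^3$, where site percolation at $p=1/2$ has a unique infinite cluster~\cite{CR85,BK89}.

\subsection{Consequences for Bernoulli percolation}

Our method also works above $1/2$. A \emph{ray} is a one-way infinite path, and two rays belong to the same \emph{end} if no finite set of vertices separates their tails.

\begin{theorem}\label{thm:upper}
Let $G$ have no $\Kinf$ minor and let $p\in[1/2,1)$. Suppose that some fixed end of $G$ a.s.\ contains an open ray at parameter $1-p$. Then $N_\infty=\infty$ a.s.\ at parameter $p$.
\end{theorem}

Write $p_c$ for the critical probability and $p_u:=\inf\{p:\P_p(N_\infty=1)>0\}$.

\begin{corollary}\label{cor:ends}
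Let $G$ have countably many ends and no $\Kinf$ minor. If there is an infinite cluster at parameter $\min(p,1-p)$, then $N_\infty=\infty$ a.s.\ at parameter $p$. In particular, $p_u\ge1-p_c$.
\end{corollary}

For planar graphs and $p\in(p_c,1-p_c)$, this is due to Li~\cite{Li26}. Her planar theorem needs only that the ends fall into countably many classes under separation by cycles, and we do not recover that refinement. Besides relaxing planarity, Corollary~\ref{cor:ends} covers $p=1-p_c$ whenever there is percolation at $p_c\le 1/2$.

The next statement extends the bound $p_c\ge1/2$ of \cite[Section~1.2]{GHZ25}, where the definitions can be found. That bound had sharpened an earlier one of Peled~\cite{Pel20}.

\begin{corollary}\label{cor:unimodular}
Let $(G,\rho)$ be a unimodular, invariantly amenable random rooted graph that a.s.\ has no $\Kinf$ minor. Then Bernoulli site percolation at $p\le1/2$ a.s.\ has no infinite cluster.
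\end{corollary}

By~\cite{BSS10,Sch08}, this applies to Benjamini--Schramm limits of finite graphs that have uniformly bounded degrees and exclude a fixed minor.

\subsection{The role of deletion tolerance}

One might hope that the theorem of~\cite{GHZ25} holds word for word on all graphs without a $\Kinf$ minor. It does not.

\begin{theorem}\label{thm:example}
There are a graph of maximal degree $5$ that excludes a finite clique minor, and a tail trivial admissible process on it, such that $N_\infty=1$ a.s.
\end{theorem}

The process can even be made deletion tolerant with $\kappa$ depending on the vertex. We do not determine exactly which minor-closed classes allow~(a) to be omitted.

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

Suppose that $1\le N_\infty<\infty$ a.s. Then some fixed end a.s.\ contains an open ray. We apply the structure theorem of Robertson, Seymour and Thomas~\cite{RST95} and Diestel and Thomas~\cite{DT99} near this end. Up to attachments along cliques, it describes $G$ as a graph drawn in a disc together with a \emph{vortex}, which is a non-planar strip of bounded width along the boundary circle. Open and closed paths can cross in the vortex, so the planar argument does not apply as it stands.

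We first find a connected set $D$ in the interior of the disc that is joined to the end with probability close to one (Lemma~\ref{lem:core}). Following~\cite{GHZ25}, we divide its boundary into arcs, each of which has the same property.

Next, we show that open rays can avoid the vortex. If open paths from two arcs were likely to reach it, then so would be closed paths. At bounded cost we could close the vortex where they arrive, and this would disconnect another arc from the end (Proposition~\ref{prop:avoid}).

Planarity now yields infinitely many infinite clusters in the complement of the vortex (Proposition~\ref{prop:many}). These may still be connected to each other through the vortex. However, they attach to it one after another, and infinitely many of the cross-sections between them are closed (Proposition~\ref{prop:cut}).

\section{The geometry of an active end}\label{sec:geometry}

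Rays in an end $a$ are called \emph{$a$-rays}. As in~\cite{GHZ25}, we say that $a$ is \emph{active} if a.s.\ some $a$-ray is open. An admissible process has $\P(\sigma_v=0)\ge1/2$. Hence, for each decreasing event $\mathcal E$ and each finite set $S$,
\begin{equation}\label{eq:close}
\P(\mathcal E\cap\{S\text{ is closed}\})\ge2^{-|S|}\,\P(\mathcal E).
\end{equation}

The first lemma is a version of an argument in~\cite{GHZ25}, with association in place of tail triviality.

\begin{lemma}\label{lem:active}
If $\sigma$ is positively associated and $1\le N_\infty<\infty$ a.s., then $G$ has an active end.
\end{lemma}

\begin{proof}
Suppose that a connected subgraph a.s.\ contains an open ray, and delete finitely many of its vertices. One of the finitely many remaining components a.s.\ contains an open ray. Otherwise, by association, there would be a positive probability that none does.

Applying this along an exhaustion $(\Lambda_n)$ of $V$ by finite sets gives nested components $C_n$ of $G-\Lambda_n$, each of which a.s.\ contains an open ray. They determine an end $a$. One of the finitely many infinite clusters meets every $C_n$, and by K\"onig's lemma it contains an $a$-ray.
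\end{proof}

A \emph{tree-decomposition} of $G$ consists of a tree $T$ and \emph{parts} $V_t\subseteq V$, $t\in T$, with two properties: every vertex and every edge lies in some part, and $\{t:v\in V_t\}$ is a subtree for each $v$. The sets $V_s\cap V_t$ with $st\in E(T)$ are the \emph{adhesion sets}. The \emph{torso} at $t$ is obtained from the subgraph induced on $V_t$ by making each adhesion set at $t$ complete. The decomposition has \emph{finite adhesion} if all adhesion sets are finite and $\liminf_i|V_{t_i}\cap V_{t_{i+1}}|<\infty$ along every ray $t_1t_2\dots$ of $T$.

A graph is \emph{nearly planar} if, after the deletion of finitely many vertices, it is a union $H_0\cup H_1$ of the following form.
\begin{itemize}
\item $H_0$ is drawn in the closed unit disc, and the drawing meets the circle exactly in $U:=V(H_0)\cap V(H_1)$. We order $U$ along the circle, starting from some point.
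\item There are an integer $d$ and \emph{bags} $X_u\subseteq V(H_1)$, $u\in U$, with $u\in X_u$ and $|X_u|\le d$. Every vertex and every edge of $H_1$ lies in some bag, and $\{u:x\in X_u\}$ is an interval of $U$ for each $x$.
\end{itemize}

\begin{structure}[{\cite{RST95,DT99}; see also \cite[Chapter~12]{Die17}}]
A graph has no $\Kinf$ minor if and only if it has a tree-decomposition of finite adhesion whose torsos are nearly planar.
\end{structure}

Fix such a decomposition of $G$. In case~(b) of Theorem~\ref{thm:main}, choose it so that $H_1$ is empty for every torso. Fix also an admissible process $\sigma$ with an active end $a$.

\begin{lemma}\label{lem:part}
There is $t\in T$ such that every $a$-ray meets $V_t$ infinitely often.
\end{lemma}

\begin{proof}
The adhesion set of an edge of $T$ is a finite separator of $G$. Orient the edge towards the side containing the tails of the $a$-rays. A node with no outgoing edge has the required property.

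If there is no such node, then $T$ contains a directed ray $t_1t_2\dots$. Let $X\subset V$ be finite. For all large $i$, every $a$-ray starting in $X$ meets $V_{t_i}\cap V_{t_{i+1}}$. By~\eqref{eq:close}, the probability that no open $a$-ray starts in $X$ is at least $2^{-b}$, where $b=\liminf_i|V_{t_i}\cap V_{t_{i+1}}|<\infty$. Letting $X\uparrow V$ contradicts the activity of $a$.
\end{proof}

Fix this $t$, and delete from $G$ and $V_t$ the finitely many exceptional vertices of its torso. By local finiteness, this does not affect whether $N_\infty=\infty$. We will no longer use that $G$ is connected.

Let $H$ be the graph on $V_t$ in which two vertices are adjacent if $G$ contains a path between them with no inner vertex in $V_t$. The neighbours of any component of $G-V_t$ lie in a single adhesion set. Hence $H$ is a locally finite spanning subgraph of the torso, and we may write $H=H_0\cup H_1$ as above. Set
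\[
W:=V(H_1),\qquad P:=H-W.
\]
The elements of $W$ are the \emph{vortex vertices}. Every edge with an end in $P$ belongs to $H_0$.

The \emph{trace} of a subgraph of $G$ is its set of vertices in $V_t$. Connected subgraphs have traces that are connected in $H$, paths trace out paths, and $a$-rays trace out rays. For finite $Z\subset V_t$, the traces of all $a$-rays have tails in one component of $H-Z$, which we denote by $C(Z)$. We will study percolation on $G$ and use $H$ only to restrict the topology of traces.

For each edge of $H_1$, choose a bag containing it. For $x\in W$, let $I_x$ be the smallest interval of the circle, in the order above, containing the indices of the bags chosen for the edges at $x$ and the index of one further bag containing $x$. When $x\in U$, we take the latter to be $X_x$. Then $I_x$ is compact, $u\in I_u$ for $u\in U$, and the ends of an edge of $H_1$ have intersecting intervals.

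For a point $\theta$ of the circle, put $B(\theta):=\{x\in W:\theta\in I_x\}$. Any finitely many elements of $B(\theta)$ lie in the bag indexed by the largest of their left endpoints, so $|B(\theta)|\le d$. We say that $x\in W$ \emph{lies in} an arc if $I_x$ is contained in it.

A \emph{chord} is a path in $H_0$ with distinct ends in $U$ and all inner vertices in $P$. A path in $H$ between vortex vertices is a concatenation of chords and edges of $H_1$. This observation and the Jordan curve theorem give the following facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Let $\theta\ne\theta'$. Each vortex vertex outside $B(\theta)\cup B(\theta')$ lies in one of the two open arcs between $\theta$ and $\theta'$. A path that avoids $B(\theta)\cup B(\theta')$ and visits both arcs contains a chord with one end in each.
\item\label{S2} Let $Q$ be a chord with ends $u,u'$, and put $S(Q):=V(Q)\cup B(u)\cup B(u')$. Each vertex of $H-S(Q)$ lies on one of the two sides of $Q$, and no edge of $H-S(Q)$ joins the two sides.
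\item\label{S3} A cycle of $H_0$ with at most one vertex in $U$ separates the vertices inside it from the rest of $H$.
\item\label{S4} Two chords whose ends alternate around the circle share an inner vertex.
\end{enumerate}

The next lemma says that separators of the end can be taken connected and disjoint from the vortex, up to a bounded number of vertices.

\begin{lemma}\label{lem:core}
For every finite $X\subset V_t$ there are a finite connected set $D\subseteq V(P)$, possibly empty, and a set $B\subseteq W$ with $|B|\le4d$, such that $X\cap C(D\cup B)=\emptyset$.
\end{lemma}

\begin{proof}
Suppose first that $C(Z)\cap W=\emptyset$ for some finite $Z$, which we may assume contains $X$. Take $B=\emptyset$, and let $D\subset C(Z)$ be a finite connected set containing all neighbours of $Z$ in $C(Z)$.

Otherwise, there are distinct vortex vertices $x_n$ such that each $C(Z)$ contains all but finitely many of them. Pick a point in each $I_{x_n}$. No point is picked more than $d$ times, so along a subsequence these points converge strictly monotonically. Parametrize the circle by $[0,1]$, with $0$ and $1$ identified, so that they increase to $1$. Then
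\begin{equation}\label{eq:live}
\text{for all $\theta<1$ and finite $Z$, the set $C(Z)$ has a vortex vertex lying in $(\theta,1)$.}
\end{equation}
We will always have $B\supseteq B(0)$. We may therefore discard the vertices of $X$ outside $C(B(0))$, and then enlarge $X$ within $C(B(0))$ so that it is connected and meets $W$. Choose $\theta<1$ such that all vortex vertices of $X$ lie in $(0,\theta)$. A chord with ends $l,r$ \emph{spans} a point $s$ if $0<l<s<r<1$.

\smallskip
\emph{Case 1: there are pairwise disjoint chords $Q_n$ spanning $\theta$ whose right ends $r_n$ increase to $1$.}
By~\ref{S4}, their left ends $l_n$ decrease to some $l\ge0$. Put $C:=C(B(0)\cup B(l))$. By~\eqref{eq:live}, there is a finite connected set $X'\subset C$ containing $X\cap C$ and a vortex vertex $x$ that lies in $(\theta,1)$.

The intervals of the vortex vertices of $X'$ are compact and contain neither $l$ nor $1$. Thus, for large $n$, the set $X'$ is disjoint from $S(Q_n)$ and $x$ lies in $(l_n,r_n)$. By~\ref{S2}, all of $X'$ is on the side of $Q_n$ bounded by this arc. By~\eqref{eq:live}, $C(S(Q_n))$ is on the other side. Let $D$ be the set of inner vertices of $Q_n$, and $B:=B(0)\cup B(l)\cup B(l_n)\cup B(r_n)$.

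\smallskip
\emph{Case 2: the right ends of the chords spanning $\theta$ have supremum $r<1$.}
If there are no such chords, put $r:=\theta$. We claim that every chord spanning $r$ has left end $\theta$. A left end smaller than $\theta$ would contradict the definition of $r$. If the left end were larger than $\theta$, the chord would alternate with some chord spanning $\theta$. By~\ref{S4}, their union would contain a chord spanning $\theta$ and ending beyond $r$, which is again impossible.

Take $D=\emptyset$ and $B:=B(0)\cup B(\theta)\cup B(r)$. The set $X$ is connected, avoids $B$, and has a vortex vertex in $(0,r)$. By~\ref{S1}, the claim and~\eqref{eq:live}, it is disjoint from $C(B)$.

\smallskip
\emph{Case 3: neither of the above holds.}
Since Case~1 fails, there are $\theta'\in(\theta,1)$ and a finite set $Z$ that meets every chord spanning $\theta$ with right end beyond $\theta'$. Call these chords \emph{long}. After adding to $Z$ its neighbours and increasing $\theta'$, every long chord has an inner vertex in $Z$.

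Only finitely many components of $P$ meet $Z$. Since Case~2 fails, one of them, $K$, contains the interiors of long chords with right ends arbitrarily close to $1$. Fix one such chord $Q$, with ends $l<\theta<r$. Any chord spanning $r$ alternates with a chord through $K$ from $r$ to a point near $1$. By~\ref{S4},
\begin{equation}\label{eq:inK}
\text{every chord spanning $r$ has non-empty interior, contained in $K$.}
\end{equation}
Let $D\subseteq K$ be a finite connected set containing $K\cap(Z\cup X\cup V(Q))$, and let $B:=B(0)\cup B(r)$.

Suppose that $x\in X\cap C(D\cup B)$. By~\eqref{eq:live}, there is a path in $H-(D\cup B)$ from $x$ to a vortex vertex in $(r,1)$. We claim that its first vortex vertex lies in $(0,r)$. This is clear if $x\in W$. Otherwise, $x$ belongs to a component $K'\ne K$ of $P$. This component is adjacent to a vertex of $X\cap U\subset(0,\theta)$, so by~\eqref{eq:inK} it has no neighbour in $(r,1)$.

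By~\ref{S1}, the path therefore contains a chord $Q'$ spanning $r$. If the left end of $Q'$ is smaller than $\theta$, then $Q'$ is long and meets $Z\cap K\subseteq D$. If not, then $Q'$ alternates with $Q$ and meets its interior, which is contained in $D$. Both alternatives are impossible.
\end{proof}

\section{Percolation in the presence of a vortex: proof of Theorem~\ref{thm:main}}\label{sec:main}

We keep the setting of Section~\ref{sec:geometry}. For a non-empty finite connected set $D\subseteq V(P)$, let $\partial D$ be the set of edges of $H$ with exactly one end in $D$. Contracting a spanning tree of $D$ to a point in the drawing gives $\partial D$ a cyclic order. Facts~\ref{S2} and~\ref{S3} remain valid after this contraction.

An \emph{arm} at an edge $xy\in\partial D$, where $x\in D$, is an $a$-ray of $G$ that starts at $y$ and avoids $D$. Every $a$-ray that meets $D$ has a tail which is an arm. For $X$, $D$ and $B$ as in Lemma~\ref{lem:core}, inequality~\eqref{eq:close} gives
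\[
\P(\text{no open $a$-ray meets }D)\le2^{4d}\,\P(\text{no open $a$-ray starts in }X).
\]
The right side tends to zero as $X\uparrow V_t$. Consequently,
\begin{equation}\label{eq:heavy}
\sup_D\P(\text{there is an open arm at some edge of }\partial D)=1.
\end{equation}

The following splitting argument is taken from~\cite{GHZ25}.

\begin{lemma}\label{lem:split}
Let $\eps\in(0,1)$, and let $O_1,\dots,O_L$ be increasing events for a positively associated process, each of probability at most $1/2$. For $J\subseteq\{1,\dots,L\}$, let $q(J)$ be the probability that no $O_i$ with $i\in J$ occurs. If $q(\{1,\dots,L\})\le(\eps/2)^m$, then $\{1,\dots,L\}$ can be partitioned into $m$ intervals $J$ with $q(J)\le\eps$.
\end{lemma}

\begin{proof}
For $m\ge2$, let $J$ be the shortest initial interval with $q(J)\le\eps$. Association and minimality give $q(J)\ge\eps/2$. By association again, the complement of $J$ has $q\le(\eps/2)^{m-1}$. Conclude by induction.
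\end{proof}

\begin{lemma}\label{lem:cross}
Let $R_1,\dots,R_4$ be arms avoiding $W$, at distinct edges $e_1,\dots,e_4$ of $\partial D$ in this cyclic order. Then $G-W$ has no two disjoint connected subgraphs containing $R_1\cup R_3$ and $R_2\cup R_4$, respectively.
\end{lemma}

\begin{proof}
Suppose that it does, and pass to traces, which lie in $P$. If $R_1$ met $R_3$, then after contracting $D$ we would find a cycle through $e_1$ and $e_3$ that separates $R_2$ from $R_4$. By~\ref{S3} this is impossible, since both rays have tails in $C(Z)$ for every finite $Z$. The same applies to $R_2$ and $R_4$, so the four rays are disjoint.

Let $Q$ and $Q'$ be paths in the traces of the two subgraphs, joining the initial vertices of $R_1,R_3$ and of $R_2,R_4$, respectively. Put $Z:=D\cup V(Q)\cup V(Q')$. Stop each $R_i$ at its first vertex in $C(Z)$, and join these four vertices by a finite connected subgraph $Y$ of $C(Z)$. If $Y$ meets $W$, replace its part in $H_1$ by one new vertex outside the disc, adjacent to $V(Y)\cap U$. Now $Y$ is a connected plane graph, and we contract it to a point $y$.

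The stopped rays are disjoint paths from $D$ to $y$. They therefore reach $y$ in the cyclic order $1,2,3,4$, up to orientation. Hence $Q\cup R_1\cup R_3$ and $Q'\cup R_2\cup R_4$ contain two cycles that cross at $y$ and are otherwise disjoint. This cannot happen in the plane.
\end{proof}

In the next two propositions, we assume that $\sigma$ is uniformly deletion tolerant or that $W=\emptyset$.

\begin{proposition}\label{prop:avoid}
For every $\eps>0$ there is $D$ such that, with probability at least $1-\eps$, some open arm avoids $W$.
\end{proposition}

\begin{proof}
If $W=\emptyset$, this is~\eqref{eq:heavy}. Otherwise, fix $\delta\in(0,1)$. An open arm at a given edge requires a given vertex to be open, so it has probability at most $1/2$. By~\eqref{eq:heavy} and Lemma~\ref{lem:split}, we can choose $D$ and divide $\partial D$ into consecutive arcs $J_1,\dots,J_4$, each having an open arm with probability at least $1-\delta$.

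An \emph{exit} from an arc $J$ is a path in $G-D$ that starts at the outer end of an edge of $J$ and stops at its first vortex vertex $u$. Its trace is a path in $H_0$, and $u\in U$. We call an exit open, or closed, if all its vertices other than $u$ are. Let $\tau(J)$ be the probability that there is an open exit from $J$. By domination, a closed exit exists with probability at least $\tau(J)$.

Let $F_J$ be the decreasing event that there is a closed exit from $J$ for which $B(u)$ is also closed. The closed exits are determined by the restriction of $\sigma$ to $V\setminus W$. Conditioning on this restriction and using deletion tolerance, we get
\[
\P(F_J)\ge\kappa^d\,\tau(J).
\]

Suppose that $F_{J_1}\cap F_{J_3}$ occurs. Contract $D$, and consider the traces of the two exits together with their edges $e_1\in J_1$ and $e_3\in J_3$. If the traces are disjoint, we obtain a chord through $e_1$ and $e_3$. If not, we obtain a cycle through $e_1$ and $e_3$ with at most one vertex in $U$. In either case, the edges of $J_2$ and those of $J_4$ leave $D$ on different sides.

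The finite separator given by~\ref{S2} or~\ref{S3} consists of $D$ and closed vertices, so open arms avoid it. As two $a$-rays cannot lie on different sides of a finite separator, one of $J_2,J_4$ has no open arm. By association,
\[
\kappa^{2d}\,\tau(J_1)\,\tau(J_3)\le\P(F_{J_1}\cap F_{J_3})\le2\delta.
\]
Thus $\tau(J)\le\kappa^{-d}\sqrt{2\delta}$ for some $J\in\{J_1,J_3\}$. With probability at least $1-\delta-\kappa^{-d}\sqrt{2\delta}$, this arc has an open arm and no open exit. Such an arm avoids $W$, and it remains to take $\delta$ small.
\end{proof}

Let $M(\sigma)$ be the number of open clusters of $G-W$ that contain an $a$-ray.

\begin{proposition}\label{prop:many}
We have $\P(M(\sigma)=\infty)\ge1/2$.
\end{proposition}

\begin{proof}
As in~\cite{GHZ25}, Strassen's theorem~\cite{Str65} couples $\sigma$ with a copy $\sigma'$ so that no vertex is open in both. Fix $n\ge1$ and $\eps\in(0,1)$, and put $m:=3n^2+1$. By Proposition~\ref{prop:avoid} and Lemma~\ref{lem:split}, we can choose $D$ and divide $\partial D$ into $m$ arcs, each having an open arm that avoids $W$ with probability at least $1-\eps$. With probability at least $1-2m\eps$, every arc has such an arm in both $\sigma$ and $\sigma'$.

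On this event, choose two such arms for each arc, and record the $\sigma$-cluster and the $\sigma'$-cluster of $G-W$ that contain them. If $M(\sigma)$ and $M(\sigma')$ were both at most $n$, then four arcs would record the same pair. Taking $\sigma$-arms from the first and third and $\sigma'$-arms from the second and fourth would contradict Lemma~\ref{lem:cross}. Hence $2\,\P(M(\sigma)>n)\ge1-2m\eps$. Let $\eps\to0$ and then $n\to\infty$.
\end{proof}

The last step uses neither association nor domination.

\begin{proposition}\label{prop:cut}
For any uniformly deletion tolerant process on $G$, we have $N_\infty=\infty$ a.s.\ on the event $\{M=\infty\}$.
\end{proposition}

\begin{proof}
Condition on the states of the vertices outside $W$, and let $L_1,L_2,\dots$ be distinct open clusters of $G-W$ containing $a$-rays. Let $\att(L_i)$ be the set of vortex vertices adjacent in $G$ to $L_i$. Each of them is adjacent in $H$ to the trace of $L_i$, which is connected in $P$. Hence $\att(L_i)\subseteq U$, and any two of its points are joined by a chord through this trace. Moreover:
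\begin{itemize}
\item[($*$)] a chord disjoint from $L_i\cup L_j$ cannot separate a point of $\att(L_i)$ from a point of $\att(L_j)$ on the circle.
\end{itemize}
Indeed, for such a chord $Q$ the traces of $L_i$ and $L_j$ would avoid $S(Q)$ and lie on different sides of $Q$. This is impossible by~\ref{S2}, since both clusters contain $a$-rays.

If infinitely many of the sets $\att(L_i)$ are empty, then $N_\infty=\infty$. Otherwise, pass to a subsequence and choose $u_i\in\att(L_i)$. By local finiteness, no vertex is chosen infinitely often. Passing to a further subsequence, we may assume that $u_1<u_2<\cdots$ converge to a point $u_\infty$ along a proper arc of the circle.

Let $i\ge2$. A chord through $L_i$ from $u_i$ to a point outside $[u_{i-1},u_{i+1}]$ would separate $u_{i-1}$ from $u_{i+1}$. Thus $(*)$ gives
\begin{equation}\label{eq:att}
\att(L_i)\subseteq[u_{i-1},u_{i+1}].
\end{equation}
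Put $\theta_i:=\sup\att(L_i)\in[u_i,u_{i+1}]$.

Let $j\ge i+2$. We claim that, whatever the states of the vortex vertices, no open path avoiding $B(\theta_i)\cup B(\theta_j)$ joins a vortex vertex in $(\theta_i,\theta_j)$ to one outside $[\theta_i,\theta_j]$. Otherwise, by~\ref{S1}, the trace of the path contains a chord $Q$ separating $\theta_i$ from $\theta_j$.

The corresponding part of the open path has no inner vertex in $W$. So if $Q$ met $L_i$ or $L_j$, then both of its ends would belong to $\att(L_i)$ or both to $\att(L_j)$. Neither is possible, since by~\eqref{eq:att} the first set misses $(\theta_i,\theta_j)$ and the second is contained in $[\theta_i,\theta_j]$. Thus $Q$ is disjoint from $L_i\cup L_j$. It separates the points of $\att(L_i)$ near $\theta_i$ from those of $\att(L_j)$ near $\theta_j$, which contradicts $(*)$ and proves the claim.

The intervals $I_x$ are compact and $\theta_i\to u_\infty$. Hence each vertex belongs to only finitely many of the sets $B_i:=B(\theta_i)\setminus B(u_\infty)$. Choose an infinite set of indices, at mutual distance at least $3$, for which the $B_i$ are disjoint. Each of these sets is closed with conditional probability at least $\kappa^d$, given the preceding ones. So a.s.\ infinitely many are closed.

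If $i<j$ are successive indices of closed sets, then $\att(L_{i+2})\subseteq[\theta_i,\theta_j]$ by~\eqref{eq:att}. By the claim, all vortex vertices in the open cluster of $G-B(u_\infty)$ containing $L_{i+2}$ lie in $(\theta_i,\theta_j)$. Different pairs $(i,j)$ therefore give different infinite clusters of $G-B(u_\infty)$. Since $B(u_\infty)$ is finite and $G$ is locally finite, $N_\infty=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $1\le N_\infty<\infty$ a.s. Lemma~\ref{lem:active} provides an active end, and Proposition~\ref{prop:many} gives $M=\infty$ with positive probability. On this event $N_\infty=\infty$ a.s.: in case~(a) by Proposition~\ref{prop:cut}, and in case~(b) because $W=\emptyset$. This is a contradiction. The last assertion follows since $\{N_\infty=0\}$ and $\{N_\infty=\infty\}$ are tail events.
\end{proof}

\section{Bernoulli percolation: proof of Theorem~\ref{thm:upper} and the corollaries}

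Alternating arms were also used for $p>1/2$ in~\cite{Li26}. We grow them from a partially explored closed cluster, which avoids any need for strict supercriticality.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\sigma$ have parameter $p$. The process $1-\sigma$ is admissible and uniformly deletion tolerant, and it has an active end $a$. Apply Section~\ref{sec:geometry} and Proposition~\ref{prop:avoid} to it. We find that $G-W$ a.s.\ contains a closed $a$-ray.

For $v\in V(P)$, let $\mathcal E_v$ be the event that such a ray starts at $v$. The union of these events has probability one. By Proposition~\ref{prop:cut}, it suffices to show that $M(\sigma)\ge m$ a.s.\ on $\mathcal E_v$, for all $v$ and $m\ge2$.

Exhaust $V\setminus W$ by finite sets $\Lambda_n\ni v$, and let $\Gamma_n$ be the closed cluster of $v$ in $\Lambda_n$. Knowing a non-empty $\Gamma_n$ reveals the states of its vertices and of their neighbours in $\Lambda_n$, and leaves all other states i.i.d. The sets $\Gamma_n$ generate a filtration, and their union determines $\mathcal E_v$. By L\'evy's zero--one law, $\P(\mathcal E_v\mid\Gamma_n)\to1$ a.s.\ on $\mathcal E_v$.

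Fix $\eps\in(0,1)$ and condition on a value of $\Gamma_n$ with $\P(\mathcal E_v\mid\Gamma_n)\ge1-(\eps/2)^{2m}$. Let $D$ be the trace of $\Gamma_n$. Consider the $a$-rays of $G-W$ that consist of unrevealed vertices and start at a neighbour of $\Gamma_n$. On $\mathcal E_v$, one of these rays is closed. The first vertex $y\in V_t$ of any such ray is the outer end of an edge of $\partial D$, and the tail from $y$ is an arm.

For $e\in\partial D$, let $\mathcal R_e$ consist of those rays for which $y$ is the outer end of $e$. The conditional probability that $\mathcal R_e$ contains a closed ray is at most $1-p\le1/2$. By Lemma~\ref{lem:split}, we can divide $\partial D$ into $2m$ arcs, each having a closed ray from these families with conditional probability at least $1-\eps$. Since $p\ge1-p$, the same bound holds for open rays.

With conditional probability at least $1-2m\eps$, all odd arcs therefore have a closed ray and all even arcs have an open one. The closed rays are joined to each other through $\Gamma_n$. By Lemma~\ref{lem:cross}, the $m$ open rays lie in distinct open clusters of $G-W$. Thus $\P(M\ge m\mid\Gamma_n)\to1$ a.s.\ on $\mathcal E_v$, which gives the result.
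\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
For $p\le1/2$, apply Theorem~\ref{thm:main}. For $p>1/2$, one of the countably many ends contains an open ray with positive probability at parameter $1-p$. This is a tail event, so Theorem~\ref{thm:upper} applies. The bound on $p_u$ follows, since $N_\infty=0$ for $p<p_c$ and $N_\infty=\infty$ for $p_c<p<1-p_c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unimodular}]
By Theorem~\ref{thm:main}, an infinite cluster can exist only on the event that $G$ satisfies $\P_p(N_\infty=\infty)=1$. This event does not depend on the root. If it had positive probability, then conditioning on it would preserve unimodularity and invariant amenability. That is ruled out by the Burton--Keane argument in \cite[Section~3]{GHZ25}, which makes no use of planarity.
\end{proof}

\section{A process with a unique infinite cluster: proof of Theorem~\ref{thm:example}}

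Take the square grid on the vertices $(x,h)$ with $x,h\ge1$. Add two rays $r_1(1)r_1(2)\dots$ and $r_2(1)r_2(2)\dots$, called \emph{rails}, and join each $(x,1)$ to $r_1(x)$ and $r_2(x)$. The resulting graph $G$ has maximal degree $5$. It is nearly planar, with the grid as $H_0$ and the bags
\[
\{(x,1),\,r_1(x),\,r_2(x),\,r_1(x+1),\,r_2(x+1)\}.
\]
Graphs of this form exclude a finite clique minor; see~\cite{JW13}.

We will construct two disjoint random sets, black and white, with the same law. The black set is then dominated by its complement, and it will be the set of open vertices. We build it from independent finite blocks, in which paths of the two colours exchange their order through the rails.

Fix integers $k,n\ge1$ and $q\in(0,1/16]$. A \emph{cell} consists of $2k+1$ consecutive columns, numbered $-k,\dots,k$, and includes rows $1,\dots,k$ and the rail vertices in these columns. A \emph{block} consists of $n$ consecutive cells. Independently for each cell, sample a label $\ell\in\{0,\dots,k\}$ with $\P(\ell\ge h)=q^h$ for $h\le k$, and an independent uniform mark $b\in\{1,2\}$.

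The block is crossed from left to right by $k$ \emph{lanes}. In a cell with $\ell<h$, lane $h$ follows row $h$. In a cell with $\ell\ge h$, it follows row $h$ up to column $-(k+1-h)$ and descends to row $1$. It then runs along a rail to column $k+1-h$, climbs back to row $h$, and follows that row to the end of the cell. Distinct lanes share no vertex of the grid.

Independently, declare each lane black with probability $q$, white with probability $q$, and uncoloured otherwise. In each cell, black lanes use rail $b$ and white lanes use rail $3-b$. The union $\beta$ of the black lanes is disjoint from the union of the white lanes, and the two unions have the same law. If some cell has label $k$, then all black lanes meet on its rail, so $\beta$ is connected.

We first show that $\beta$ is nearly positively associated.

\begin{lemma}\label{lem:almost}
If $f$ and $g$ are indicators of increasing events, then $\Cov(f(\beta),g(\beta))\ge-\sqrt q$.
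\end{lemma}

\begin{proof}
Let $Y=(Y_1,\dots,Y_n)$ list the pairs $(\ell,b)$ of the cells, and let $c\subseteq\{1,\dots,k\}$ be the set of black lanes. Write $f(\beta)=f_c(Y)$ and $g(\beta)=g_c(Y)$. Given $Y$, the set $\beta$ is increasing in $c$. The Harris inequality therefore gives
\begin{equation}\label{eq:cov}
\Cov(f(\beta),g(\beta))\ge\Cov\big(\E_cf_c(Y),\,\E_cg_c(Y)\big)=\E_{c,c'}\Cov\big(f_c(Y),g_{c'}(Y)\big),
\end{equation}
where $c'$ is an independent copy of $c$.

For a single cell, let $\pi_c$ be the conditional expectation given the events $\{\ell\ge h,\ b=i\}$, for $h\in c$ and $i=1,2$. We claim that, for every centred function $\varphi$ of $(\ell,b)$,
\begin{equation}\label{eq:onecell}
\E_c\|\pi_c\varphi\|_2^2\le6q\,\|\varphi\|_2^2.
\end{equation}
We may assume that $c\ne\emptyset$, since $\pi_\emptyset\varphi=0$. The atoms of the conditioning are $A_0=\{\ell<\min c\}$ and the sets $A=\{h\le\ell<h^+,\ b=i\}$. Here $h\in c$, and $h^+$ is the next element of $c\cup\{k+1\}$.

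For an atom of the second type, $\P(\ell>h\mid A)\le q$. Splitting it according to whether $\ell=h$ and using Cauchy--Schwarz, we get
\[
\frac{\E[\varphi;A]^2}{\P(A)}\le2\,\E[\varphi^2;A,\,\ell=h]+2q\,\E[\varphi^2;A].
\]
Since $\varphi$ is centred and $\P(A_0^c)\le q$, we also have
\[
\frac{\E[\varphi;A_0]^2}{\P(A_0)}=\frac{\E[\varphi;A_0^c]^2}{\P(A_0)}\le2q\,\|\varphi\|_2^2.
\]
Summing over the atoms gives $\|\pi_c\varphi\|_2^2\le2\,\E[\varphi^2;\ell\in c]+4q\|\varphi\|_2^2$. Each $h$ belongs to $c$ with probability $q$, and~\eqref{eq:onecell} follows.

A standard tensorization extends this bound to $\Pi_c:=\pi_c^{\otimes n}$. Write a centred function of $Y$ as $\varphi=\sum_s\varphi_s$, where $\varphi_s$ depends on $Y_1,\dots,Y_s$ and is centred in $Y_s$. The functions $\Pi_c\varphi_s$ have the same two properties, so they are orthogonal. The norm of $\Pi_c\varphi_s$ is at most that of the function obtained by applying $\pi_c$ to $\varphi_s$ in coordinate $s$ alone. Hence
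\[
\E_c\|\Pi_c\varphi\|_2^2\le6q\sum_s\|\varphi_s\|_2^2=6q\,\|\varphi\|_2^2.
\]

Finally, $\Pi_{c'}g_{c'}=g_{c'}$, and indicators have standard deviation at most $1/2$. So, for each $c$,
\[
\E_{c'}\big|\Cov(f_c,g_{c'})\big|\le\tfrac12\,\E_{c'}\big\|\Pi_{c'}(f_c-\E f_c)\big\|_2\le\tfrac14\sqrt{6q}\le\sqrt q.
\]
Together with~\eqref{eq:cov}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $\eta:=q^{1/4}\le1/2$. Colour a block entirely black with probability $\eta$, entirely white with probability $\eta$, and by means of lanes otherwise. The black and white sets are still disjoint and have the same law.

Let $A$ and $B$ be non-trivial increasing events for the black set. The all-black block lies in $A\cap B$, and the all-white block lies in $A^c\cap B^c$. We use the identity
\[
\Cov(\mathbf 1_A,\mathbf 1_B)=\P(A\cap B)\,\P(A^c\cap B^c)-\P(A\setminus B)\,\P(B\setminus A).
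\]
With Lemma~\ref{lem:almost}, it shows that the covariance in the mixture is at least $\eta^2-(1-2\eta)^2\sqrt q\ge0$. The black set of a block is therefore positively associated.

Now place independent blocks side by side along $G$, the $j$-th with parameters $q_j=16^{-j}$, $k_j$ and $n_j$. Choose first an increasing sequence $(k_j)$ and then $(n_j)$ so that
\[
\sum_j(1-q_jq_{j+1})^{k_j}<\infty
\qquad\text{and}\qquad
\sum_j\big(1-q_j^{k_j}\big)^{n_j}<\infty.
\]
Let the black vertices be open and all others closed. As the blocks are finite and independent, this process is positively associated and tail trivial. The white set witnesses that it is dominated by its complement.

We have $\sum_jq_j^{1/4}<\infty$. By the Borel--Cantelli lemma, a.s.\ the following hold for all large $j$: block $j$ is coloured by lanes, it has a cell with label $k_j$, and some lane $h\le k_j$ is black in both blocks $j$ and $j+1$. The black set of block $j$ is then connected and adjacent to that of block $j+1$. Thus all but finitely many open vertices belong to one infinite cluster, and $N_\infty=1$.
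\end{proof}

To obtain the non-uniformly deletion tolerant version mentioned in the introduction, close each vertex $v$ independently with probability $\delta_v>0$, where $\sum_v\delta_v<\infty$. This preserves admissibility and tail triviality. It a.s.\ affects only finitely many blocks, so $N_\infty$ is still $1$.

\end{document}
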